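\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\FCY}{\mathcal{FCY}}
\newcommand{\VCY}{\mathcal{VCY}}
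\newcommand{\bL}{\mathbf L}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The Optimal Induction Theorem for the\\ Isomorphism Conjecture in $L$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Farrell-Jones Conjecture describes the $L$-theory of a group ring in terms of virtually cyclic subgroups. Bartels and L\"uck used Dress induction to shrink this family. We determine exactly how far it can be shrunk. The finite and infinite $2$-hyperelementary subgroups suffice, and after inverting $2$ the finite cyclic subgroups suffice. Thus the non-cyclic $p$-elementary groups for odd $p$, which Dress induction cannot avoid, are not needed. Neither class can be made smaller, even for integral group rings.
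\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper finds the smallest class of groups that can replace the virtually cyclic groups in the (Fibered) Farrell-Jones Conjecture for algebraic $L$-theory.

A \emph{class} of groups is always assumed to be closed under isomorphisms and subgroups. For a class $\cF$ we write $\cF(G)$, or just $\cF$, for the family of subgroups of $G$ that lie in $\cF$. The classes of finite cyclic, finite and virtually cyclic groups are $\FCY\subseteq\FIN\subseteq\VCY$. For a prime $p$, let $\cE_p$ be the class of \emph{$p$-elementary} groups, that is, products of a finite cyclic group and a finite $p$-group. A possibly infinite group is \emph{$p$-hyperelementary} if it has a normal cyclic subgroup whose index is a power of $p$. These groups form the class $\Hb_p$, and we put $\cH_p=\Hb_p\cap\FIN$. Unless stated otherwise, $L$-theory is quadratic and has the decoration $\langle-\infty\rangle$.

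The induction theorem of Bartels and L\"uck \cite[Theorem~0.3]{BL} replaces $\VCY$ by the groups in $\cH_2\cup\bigcup_{p\neq2}\cE_p$ together with their extensions with kernel $\Z$. After inverting $2$ it replaces $\VCY$ by $\bigcup_{p\ne2}\cE_p$. Bartels, Farrell and L\"uck \cite[Section~8]{BFL}, following Quinn's work on $K$-theory \cite{Quinn}, later showed that hyperelementary groups suffice among the infinite groups too. To our knowledge the smallest classes available so far are
\[
\Hb_2\cup\bigcup_{p\neq2}\cE_p\quad\text{integrally},\qquad\qquad
\bigcup_{p\neq2}\cE_p\quad\text{after inverting }2;
\]
see \cite[Section~13.8]{Book}. Both contain every finite $p$-group for every odd prime $p$. Their finite members are those in the theorem of Dress \cite{Dress}.

\begin{theorem}[Induction theorem for algebraic $L$-theory]\label{thm:main}
Let $G$ be a group and let $R$ be a ring with involution. Consider the (Fibered) Isomorphism Conjecture for $G$ in $L$-theory with coefficients in $R$.
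\begin{enumerate}
\item It holds for the family $\VCY$ if and only if it holds for the family $\Hb_2$.
\item After applying $\Z[1/2]\otimes_\Z-$, it holds for the family $\VCY$ if and only if it holds for the family $\FCY$.
\end{enumerate}
\end{theorem}

This follows from a statement which does not depend on the truth of any conjecture and allows more general coefficients.

\begin{theorem}[Relative assembly maps]\label{thm:rel}
Let $\cA$ be an additive $G$-category with involution. The following maps are bijective for all $n\in\Z$:
\begin{enumerate}
\item $H_n^G(E_{\cH_2}G;\bL_\cA)\to H_n^G(E_{\FIN}G;\bL_\cA)$;
\item $H_n^G(E_{\Hb_2}G;\bL_\cA)\to H_n^G(E_{\VCY}G;\bL_\cA)$;
\item $H_n^G(E_{\FCY}G;\bL_\cA)[1/2]\to H_n^G(E_{\FIN}G;\bL_\cA)[1/2]$;
\item $H_n^G(E_{\FCY}G;\bL_\cA)\to H_n^G(E_{\VCY}G;\bL_\cA)$, if $G$ has no element of order $2$.
\end{enumerate}
\end{theorem}

No further reduction is possible, at any set of primes.

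\begin{theorem}[Optimality]\label{thm:opt}
Let $\cF\subseteq\VCY$ be a class of groups and let $\Lambda\subseteq\Q$ be a subring. The following statements are equivalent.
\begin{enumerate}
\item For every group $G$ and every ring with involution $R$, the map
\[
\Lambda\otimes H_*^G(E_\cF G;\bL_R)\to\Lambda\otimes H_*^G(E_{\VCY}G;\bL_R)
\]
is bijective.
\item This map is bijective for $R=\Z$ and every virtually cyclic group $G$.
\item We have $\Hb_2\subseteq\cF$ if $1/2\notin\Lambda$, and $\FCY\subseteq\cF$ if $1/2\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}[Beyond Mackey functors]
Let $F=(\Z/p)^2$ with $p$ odd. The group $L_0(\Z F)[1/2]$ is the real representation ring with $2$ inverted. It is not generated by induction from cyclic subgroups, because induced representations have dimension divisible by $p$. So Theorem~\ref{thm:rel} is out of reach of Dress induction \cite{Dress,HTW}: the missing elements come from cells of positive dimension in $E_{\FCY}F$.

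We replace the finite $F$-sets of Dress induction by the $F$-manifold $\mathbb{CP}^{p-1}$, which has no fixed point and has signature $1$. Its Euler characteristic is $p$, so the argument does not apply to algebraic $K$-theory. In fact the analogue of Theorem~\ref{thm:rel} is false for $K_0(\Q F)$.
\end{remark}

\begin{remark}[Related work]
Theorem~\ref{thm:rel}(c) is an algebraic counterpart of the reduction to finite cyclic subgroups in topological $K$-theory; see \cite{MM}, \cite[Theorem~0.5]{BL}, \cite{AK} and \cite{MNN}. Those proofs use completion theorems or Thom isomorphisms, which we do not have for $\bL_\cA$. Transfers along a fibre of signature one were used by Farrell and Jones \cite{FJ}. The action on $\mathbb{CP}^{p-1}$ is classical \cite{CF}, and Heisenberg groups also enter the induction theorem for $KU$-modules in \cite{CMNN}. The categories of diagrams in Section~\ref{sec:transfer} are due to Ranicki \cite{RanTop}; we use them in the form given in \cite{Lurie,CDH1}. Section~\ref{sec:vanishing} is a variant of the obstruction categories of controlled algebra.
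\end{remark}

The sections are as follows.

\medskip
\begin{tabular}{ll}
\ref{sec:prelim}. & Transitivity and Standard Properties of $L$-Theory\\
\ref{sec:vanishing}. & From Assembly Maps to Vanishing Statements\\
\ref{sec:transfer}. & Transfer along an Equivariant Manifold\\
\ref{sec:proof}. & Proof of the Induction Theorem\\
\ref{sec:finite}. & Finite Groups That Cannot Be Omitted\\
\ref{sec:infinite}. & Infinite Groups That Cannot Be Omitted\\
\ref{sec:optimal}. & Proof of the Optimality Theorem
\end{tabular}

\section{Transitivity and Standard Properties of $L$-Theory}\label{sec:prelim}

Let $\cA$ be an additive $G$-category with involution. The $G$-homology theory $H^G_*(-;\bL_\cA)$ is defined in \cite{BR} by the spectra $\bL(\cA*_GT)$ for $G$-sets $T$. Its value on $G/H$ is $L_*(\cA\rtimes H)$, where $\cA\rtimes H$ is the crossed product. For a $G$-map $X\to Y$ we write $H^G_*(Y,X;\bL_\cA)$ for the relative groups. The group $G$ \emph{satisfies the Isomorphism Conjecture for $\cF$} if $H_*^G(\pt,E_\cF G;\bL_\cA)=0$. The Fibered Conjecture asks for the same after restricting $E_\cF G$ along any homomorphism $K\to G$. It follows from the conjecture for all $\cA$ \cite[Corollary~4.3 and Section~5]{BR}. We denote the family of proper subgroups of a finite group by $\cP$.

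\begin{theorem}[Transitivity Principle, {\cite[Theorems~1.4 and~1.5]{BL}}]\label{thm:trans}
Let $\cF\subseteq\cG$ be families of subgroups of $G$. If every $H\in\cG$ satisfies the Isomorphism Conjecture for $\cF\cap H$, then $H_*^G(E_\cF G;\bL_\cA)\to H^G_*(E_\cG G;\bL_\cA)$ is bijective. The same holds for the fibered version, and after tensoring with a subring of $\Q$.
\end{theorem}

We write $L^h_*$ for the $L$-groups of an additive category with involution which has not been idempotent completed. The following facts are standard.

\begin{itemize}
\item[(L1)] Both $L_*$ and $L_*^h$ commute with filtered colimits, and they vanish on categories with an Eilenberg swindle compatible with the involution. A Karoubi filtration yields a fibre sequence of $\bL$-spectra \cite[Section~4]{CP}.

\item[(L2)] We have $L_n(\cA)=\colim_j L_n^{\langle1-j\rangle}(\cA)$, and $L_n^{\langle 1-j\rangle}(\cA)$ is a natural direct summand of $L^h_{n+j}(\cA[\Z^j])$ \cite[Sections~16 and~17]{RanLow}.

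\item[(L3)] If $J$ is a nilpotent ideal of a ring $A$, invariant under the involution, then $L_*(A)\cong L_*(A/J)$.

\item[(L4)] Suppose a map $A\to B$ of rings with involution carries an invariant ideal $J$ isomorphically onto an ideal of $B$. Then $\bL$ sends the square formed by $A$, $B$, $A/J$ and $B/J$ to a homotopy cartesian square.

\item[(L5)] A group that maps onto $\Z$ with finite kernel satisfies the Isomorphism Conjecture for $\FIN$, for all $\cA$; see \cite[Lemma~4.2]{Heis} and \cite[Section~13.8]{Book}.
\end{itemize}

For $L^h$, statement (L3) is Wall's reduction theorem \cite{WallIII}. Statement (L4) is proved in \cite[Section~6.3]{RanEx}, with the decoration $h$ on three of the rings and a decoration between $h$ and $p$ on $A$. Applying these results to Laurent extensions and passing to the colimit in (L2), where intermediate decorations disappear, gives the versions above.

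\section{From Assembly Maps to Vanishing Statements}\label{sec:vanishing}

Let $F$ be a non-trivial finite group. Call an additive $F$-category with involution $\cB$ \emph{$\cP$-acyclic} if $L_*^h(\cB\rtimes H)=0$ for every proper subgroup $H$ of $F$.

\begin{proposition}\label{prop:reduction}
Let $\Lambda\subseteq\Q$ be a subring. Suppose that $\Lambda\otimes L^h_*(\cB\rtimes F)=0$ for every $\cP$-acyclic $\cB$. Then $\Lambda\otimes H_*^F(\pt,E_\cP F;\bL_\cA)=0$ for every $\cA$.
\end{proposition}

\begin{proof}
Put $\Phi_*(\cA)=H_*^F(\pt,E_\cP F;\bL_\cA)$ and $S=\coprod_{H\in\cP}F/H$. Let $Y$ be the union of the rays $\{s\}\times\mathbb N$ for $s\in S$, glued at their origins, with the metric of the corresponding tree. Let $C\cA$ be the bounded category over $Y$. Its objects are families $(A_y)_{y\in Y}$ of objects of $\cA$, and its morphisms are matrices of bounded propagation. It inherits an involution and a diagonal $F$-action. Let $\iota\colon\cA\to C\cA$ be the inclusion at the origin. It has two properties.

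First, a proper subgroup $H$ fixes one of the rays. So $\iota$ factors $H$-equivariantly through the objects supported on this ray, where the shift gives an $H$-equivariant Eilenberg swindle. Hence $\iota$ induces zero on $L_*(-\rtimes H)$ and on $L^h_*((-)[\Z^j]\rtimes H)$ for all $j$.

Second, $\iota$ induces an isomorphism on $\Phi_*$. Indeed, $\iota$ is an equivalence onto the subcategory of objects with finite support, which gives an $F$-invariant Karoubi filtration. It remains a Karoubi filtration after applying $-*_FT$. A bounded morphism has only finitely many non-zero entries between different rays. So the quotient is $\prod_S\cA'$, where $\cA'$ is the corresponding quotient for a single ray and $F$ acts diagonally. There is an equivalence $(\prod_S\cA')*_FT\simeq\cA'*_F(S\times T)$, natural in $T$. Therefore
\[
\Phi_*\bigl(\textstyle\prod_S\cA'\bigr)\cong H^F_*(S,S\times E_\cP F;\bL_{\cA'}).
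\]
This vanishes, since $S\times E_\cP F\to S$ is an $F$-homotopy equivalence. Now apply (L1).

Let $\cA_\infty$ be the colimit of $\cA\to C\cA\to CC\cA\to\cdots$. By the first property, $L_*(\cA_\infty\rtimes H)=0$ for $H\in\cP$, so $H^F_*(E_\cP F;\bL_{\cA_\infty})=0$. With the second property we get
\[
\Phi_*(\cA)\cong\Phi_*(\cA_\infty)\cong L_*(\cA_\infty\rtimes F).
\]
By the first property again, each $\cA_\infty[\Z^j]$ is $\cP$-acyclic. The hypothesis and (L2) show that $\Lambda\otimes L_*(\cA_\infty\rtimes F)=0$.
\end{proof}

\section{Transfer along an Equivariant Manifold}\label{sec:transfer}

This section proves the following result.

\begin{theorem}[Vanishing criterion]\label{thm:transfer}
Let a finite group $F$ act smoothly on a closed oriented manifold $X$ of dimension $d=2m$, with $m$ even, preserving the orientation. Suppose that $H^*(X;\Z)$ is torsionfree and that $H^m(X;\Z)\cong\Z$ with trivial $F$-action. Let $\cB$ be an additive $F$-category with involution such that $L_*^h(\cB\rtimes H)=0$ for every isotropy group $H$ of $X$. Then $L^h_*(\cB\rtimes F)=0$.
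\end{theorem}

We use a special case of the theory of Poincar\'e $\infty$-categories \cite{CDH1,CDH2}. A \emph{category with duality} is a small $\Z$-linear stable $\infty$-category $\cC$ with a symmetric $\Z$-bilinear functor $b\colon\cC^\op\times\cC^\op\to\mathcal D(\Z)$ which is \emph{perfect}. This means that $b(x,y)\simeq\hom(x,Dy)$ for a functor $D$ whose biduality map is an equivalence. The groups $L_n(\cC,b)$ are the cobordism groups of Poincar\'e objects for the quadratic functor $x\mapsto b(x,x)_{hC_2}$. An exact functor $f$ with a symmetric natural map $b(x,y)\to b'(fx,fy)$ is \emph{duality preserving} if the induced map $fD\to D'f$ is an equivalence. We need three facts.

\begin{itemize}
\item[(P1)] We have $L_n(\cC,\Sigma^jb)=L_{n-j}(\cC,b)$. For the $\infty$-category $\Ch(\cB)$ of bounded chain complexes over $\cB$, the $L$-groups are $L^h_*(\cB)$.

\item[(P2)] Let $q\colon\cC\to\cC''$ be an exact functor with a fully faithful left adjoint $i$ and a fully faithful right adjoint. Suppose that its kernel $\cC'$ is closed under $D$. Then $b''=b(i-,i-)$ is perfect, and there is a long exact sequence
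\[
\cdots\to L_n(\cC',b)\to L_n(\cC,b)\to L_n(\cC'',b'')\to L_{n-1}(\cC',b)\to\cdots
\]
\cite[Sections~1.2 and~4.4]{CDH2}.

\item[(P3)] Let $Y$ be a finite simplicial complex, and let $I$ be its poset of simplices, ordered by inclusion. On $\cC(Y)=\operatorname{Fun}(I,\cC)$ the functor
\[
b_Y(\varphi,\psi)=\colim_{\sigma\in I^\op}b(\varphi(\sigma),\psi(\sigma))
\]
is perfect. The functor $\Gamma=\lim_I\colon\cC(Y)\to\cC$, with the evident map $b_Y(\varphi,\psi)\to b(\Gamma\varphi,\Gamma\psi)$, is duality preserving. See \cite[Section~6.6]{CDH1} or \cite[Lecture~19]{Lurie}.
\end{itemize}

The duality in (P3) can be read off as follows. The diagram with value $c$ on the simplices containing $\sigma$, and $0$ elsewhere, corepresents $\varphi\mapsto\hom(c,\varphi(\sigma))$. Hence
\begin{equation}\label{eq:dual}
\hom(c,(D\psi)(\sigma))\simeq\colim_{\tau\in I^\op}
\begin{cases}b(c,\psi(\tau))&\text{if }\tau\supseteq\sigma,\\0&\text{otherwise.}\end{cases}
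\end{equation}

Now let $F$ act on $(\cC,b)$. The homotopy fixed points $\cC^{hF}$ carry the perfect form $b(-,-)^{hF}$. The forgetful functor has a two-sided adjoint $\ind\colon\cC\to\cC^{hF}$, which therefore commutes with $D$. Let $\cC_F\subseteq\cC^{hF}$ be the smallest full stable subcategory containing the image of $\ind$. It is a category with duality. Equivariant exact functors commute with $\ind$, so $\cC_F$ is functorial in them.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item $\Ch(\cB)_F\simeq\Ch(\cB\rtimes F)$ as categories with duality.
\item If $\cC=\prod_{F/H}\cC_0$ is induced from $H\subseteq F$, then $\cC_F\simeq(\cC_0)_H$.
\item If $q$ is equivariant and satisfies the hypotheses of (P2), then so does $\cC_F\to\cC''_F$, and its kernel is $\cC'_F$.
\item If $T$ is a perfect complex of abelian groups with $F$-action, then $T\otimes-$ preserves $\cC_F$.
\end{enumerate}
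\end{lemma}

\begin{proof}
(a) For $x,y\in\cB$, the complex $\hom(\ind x,\ind y)=\bigoplus_{g\in F}\hom(x,gy)$ is concentrated in degree $0$. So these objects span a copy of the additive category with involution $\cB\rtimes F$, and the stable category they generate is $\Ch(\cB\rtimes F)$.

(b) The equivalence $\cC^{hF}\simeq\cC_0^{hH}$ matches the induced objects and the forms.

(c) Both adjoints of $q$ are equivariant, so they pass to $(-)_F$. The cofibre of $iq\to\mathrm{id}$ is an equivariant retraction onto $\cC'$. It maps $\cC_F$ to $\cC'_F$ and is the identity on the kernel.

(d) This follows from $T\otimes\ind x\simeq\ind(T\otimes x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose an equivariant triangulation of $X$ \cite{Illman}. After subdividing, the stabilizer $F_\sigma$ of each simplex fixes it pointwise and is an isotropy group. Let $\cC=\Ch(\cB)$, and let $F$ act diagonally on $\cC(X)$.

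\smallskip\noindent
\emph{Step 1: $L_*(\cC(X)_F)=0$.}
We build $X$ by adding one orbit of simplices at a time. Let $Y\subseteq Y'$ be invariant subcomplexes which differ by the orbit of $\sigma$. Evaluation on this orbit is a functor $q\colon\cC(Y')\to\prod_{F/F_\sigma}\cC$. The two Kan extensions are fully faithful adjoints. The left one is extension by zero, because $\sigma$ is maximal in $Y'$.

The kernel of $q$ is $\cC(Y)$. It is closed under $D$ by \eqref{eq:dual}, and $b_{Y'}$ restricts to $b_Y$ on it. For the form on the quotient, different factors are orthogonal, and the factor of $\sigma$ carries
\[
C_*(\sigma,\partial\sigma)\otimes b\simeq\Sigma^{\dim\sigma}b.
\]
This equivalence is $F_\sigma$-equivariant, since $F_\sigma$ fixes $\sigma$ pointwise. By Lemma~\ref{lem:orbits}, (P1) and (P2), the relative groups of $L_*(\cC(Y)_F)\to L_*(\cC(Y')_F)$ are $L^h_{*-\dim\sigma}(\cB\rtimes F_\sigma)$. These vanish by assumption, and Step~1 follows by induction.

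\smallskip\noindent
\emph{Step 2: the transfer.}
Write $\underline x\in\cC(X)$ for the constant diagram with value $x$. The fundamental cycle is $F$-invariant, so it gives an equivariant map $[X]\colon\Sigma^d\Z\to C_*(X)$. We obtain an equivariant symmetric map
\[
\Sigma^db(x,y)\to C_*(X)\otimes b(x,y)=b_X(\underline x,\underline y).
\]
By \eqref{eq:dual} we have $(D\underline y)(\sigma)\simeq C_*(X,X-\operatorname{st}\sigma)\otimes Dy$, where $\operatorname{st}\sigma$ is the open star. The induced map $\Sigma^dDy\to(D\underline y)(\sigma)$ is given by the image of $[X]$ in local homology. It is an equivalence because $X$ is an oriented manifold. Thus we have equivariant duality preserving functors
\begin{equation}\label{eq:composite}
(\cC,\Sigma^db)\xrightarrow{\ x\mapsto\underline x\ }(\cC(X),b_X)\xrightarrow{\ \Gamma\ }(\cC,b).
\end{equation}
By Step~1, the composite induces zero on $L_*((-)_F)$.

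\smallskip\noindent
\emph{Step 3: the composite induces an isomorphism.}
Let $T$ be the cochain complex of $X$, placed in homological degrees $0,\dots,-d$. The composite \eqref{eq:composite} is $x\mapsto T\otimes x$. Its map on forms is the product with the diagonal of $[X]$, that is, with the $C_2\times F$-equivariant cup product pairing $\omega\colon T\otimes T\to\Sigma^{-d}\Z$.

Put $T'=\tau_{\geq-m}T$ and $T''=\Sigma^{-m}H^m(X)$, and consider the equivariant span
\[
T\longleftarrow T'\longrightarrow T''.
\]
The complex $(T'\otimes T')_{h(C_2\times F)}$ has no homology below degree $-d$. Hence the space of equivariant symmetric pairings $T'\otimes T'\to\Sigma^{-d}\Z$ is discrete, and such a pairing is determined by its effect on $H^m(X)$. So $\omega|_{T'}$ is equivariantly homotopic to the pullback of the intersection form $\omega''$ on $T''$.

This homotopy induces a pairing between the fibre $\tau_{>-m}T$ of $T'\to T''$ and the cofibre $\tau_{<-m}T$ of $T'\to T$. On homology it is the cup product $H^i(X)\otimes H^{d-i}(X)\to\Z$ for $i<m$, which is perfect because $H^*(X)$ is torsionfree. Thus the span is an equivariant Poincar\'e cobordism between $(T,\omega)$ and $(T'',\omega'')$.

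Let $x$ be a quadratic Poincar\'e object in $\cC_F$ of any dimension. Tensoring the span with $x$ gives a cobordism between $T\otimes x$ and $T''\otimes x$. It lies in $\cC_F$ by Lemma~\ref{lem:orbits}(d). Now $T''=\Sigma^{-m}\Z$ has trivial $F$-action and $\omega''=\langle\pm1\rangle$. So $T''\otimes-$ is an equivalence $(\cC_F,\Sigma^db)\to(\cC_F,b)$ of categories with duality.

The composite \eqref{eq:composite} therefore induces an isomorphism, which is zero by Step~2. Hence $L_*^h(\cB\rtimes F)=L_*(\cC_F,b)=0$.
\end{proof}

\begin{corollary}\label{cor:pp}
Suppose that $F$ maps onto $(\Z/p)^2$ for an odd prime $p$. Then $L_*^h(\cB\rtimes F)=0$ for every $\cP$-acyclic $\cB$.
\end{corollary}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$. The matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and the cyclic permutation matrix commute up to a scalar. They define a homomorphism $F\to(\Z/p)^2\to PU(p)$, and hence an action on $X=\mathbb{CP}^{p-1}$. The first matrix fixes only the coordinate axes, and the second permutes them freely. So all isotropy groups are proper. Since $PU(p)$ is connected, the action on cohomology is trivial. Finally $m=p-1$ is even, so Theorem~\ref{thm:transfer} applies.
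\end{proof}

\section{Proof of the Induction Theorem}\label{sec:proof}

We use two earlier results.

\begin{itemize}
\item[(D)] Let $F$ be finite. The unit of the equivariant Witt ring $GW(\Z,F)$ is a sum of elements induced from subgroups in $\cH_2\cup\bigcup_{p\ne2}\cE_p$. After inverting $2$, subgroups in $\bigcup_{p\neq2}\cE_p$ suffice \cite[Theorem~2]{Dress}.
\item[(H)] For all $G$ and $\cA$, the relative assembly map from $\bigcup_p\Hb_p$ to $\VCY$ is bijective \cite[Theorem~8.2]{BFL}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We treat (a) and (c) together. Let $(\Lambda,\cF)$ be $(\Z,\cH_2)$ or $(\Z[1/2],\FCY)$. Let $F$ be a finite group which is not in $\cF$, and let $\cB$ be $\cP$-acyclic. We claim that $\Lambda\otimes L^h_*(\cB\rtimes F)=0$.

Suppose that $F$ is $p$-elementary for some odd $p$. It is not cyclic, since it is not in $\cF$. So its Sylow $p$-subgroup is not cyclic, and $F$ maps onto $(\Z/p)^2$. The claim follows from Corollary~\ref{cor:pp}.

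Otherwise (D) gives $1=\sum_{H\in\cP}\ind_H^Fa_H$ in $\Lambda\otimes GW(\Z,F)$. This ring acts on $\Lambda\otimes L_*^h(\cB\rtimes F)$ by tensor products \cite[Section~5]{BLFH}. By Frobenius reciprocity every element $x$ satisfies
\[
x=\sum_{H\in\cP}\ind_H^F(a_H\cdot\res^F_Hx)=0.
\]
This proves the claim.

By Proposition~\ref{prop:reduction}, every finite $F\notin\cF$ satisfies the Isomorphism Conjecture for $\cP$ after tensoring with $\Lambda$. By induction on the order and Theorem~\ref{thm:trans}, every finite group then satisfies it for $\cF$. One more application of Theorem~\ref{thm:trans} gives (a) and (c).

(b) By (H) and Theorem~\ref{thm:trans}, it suffices to show that every $V\in\Hb_p$ satisfies the conjecture for $\Hb_2$. This is trivial for $p=2$, so let $p$ be odd. If $V$ is infinite, its normal cyclic subgroup of odd index is central. Hence every subgroup of $V$ is finite or maps onto $\Z$ with finite kernel. By (L5) and (a), all subgroups of $V$ satisfy the conjecture for $\cH_2$. Theorem~\ref{thm:trans}, applied to $\cH_2(V)\subseteq\Hb_2(V)$, shows that $V$ satisfies it for $\Hb_2$.

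(d) A finite $2$-hyperelementary group of odd order is cyclic. An infinite $2$-hyperelementary group has only $2$-primary torsion. So here every member of $\Hb_2(G)$ is finite cyclic or infinite cyclic. Now use (b), (L5) and Theorem~\ref{thm:trans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:rel}(b) holds for all $\cA$. Hence every virtually cyclic group satisfies the Fibered Conjecture for $\Hb_2$, and (a) follows from Theorem~\ref{thm:trans}.

After inverting $2$, every virtually cyclic group satisfies the Fibered Conjecture for $\FIN$ with coefficients in $R$, because Cappell's UNil-groups are $2$-primary torsion; see \cite[Proposition~2.18]{LR} and \cite[Section~5]{BL}. By Theorem~\ref{thm:rel}(c), every finite group satisfies the Fibered Conjecture for $\FCY$ after inverting $2$. Theorem~\ref{thm:trans} gives (b).
\end{proof}

\section{Finite Groups That Cannot Be Omitted}\label{sec:finite}

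Let $K$ be a finite $2$-hyperelementary group. Write $K=\langle c\rangle\rtimes P$, where $c$ has odd order and $P$ is a $2$-group. For a finitely generated $\Q K$-module $M$ with character $\chi_M$, put
\[
\varepsilon(M)=\chi_M(c)\bmod2.
\]
Since $\varepsilon(M\oplus M^*)=0$, taking the underlying module of a form defines a homomorphism $\varepsilon\colon L_0(\Q K)=L_0^p(\Q K)\to\Z/2$.

\begin{lemma}\label{lem:eps}
The map $\varepsilon$ vanishes on the image of $H_0^K(E_\cP K;\bL_\Q)$.
\end{lemma}

\begin{proof}
Let $M$ be induced from a rational representation $M'$ of a proper subgroup $H$. If $c\notin H$, then no conjugate of $c$ lies in $H$, and $\chi_M(c)=0$. If $c\in H$, then $\chi_M(c)=[K:H]\chi_{M'}(c)$, because a rational character is constant on the generators of $\langle c\rangle$. This index is even. So $\varepsilon(M)=0$ in both cases.

The rings $\Q H$ have no negative $K$-groups. We may therefore define $\bL_\Q$ on the orbit category by applying $\bL^h$ to categories of finitely generated projective modules. Replace the category at the orbit $K/K$ by its full subcategory $\mathcal M$ of modules with $\varepsilon=0$, and leave the others unchanged. By the first paragraph this is a subfunctor. So the assembly map factors through $L_0^h(\mathcal M)$, where $\varepsilon$ vanishes.
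\end{proof}

To use this over $\Z$ we enlarge the group.

\begin{proposition}\label{prop:finite}
Every $G\in\cH_2$ is contained in a group $K\in\cH_2$ for which
\[
H_0^K(E_\cP K;\bL_\Z)_{(2)}\to L_0(\Z K)_{(2)}
\]
is not surjective.
\end{proposition}

\begin{proof}
By Dirichlet's theorem we can choose successively primes $q_1,q_2,q_3$ with
\begin{gather*}
q_1\equiv-1\pmod{8|G|},\qquad q_2\equiv-1\pmod{8|G|q_1},\\
q_3\equiv-1\pmod{8|G|q_2},\qquad q_3\equiv1\pmod{q_1}.
\end{gather*}
Put $N=q_1q_2q_3$ and $K=G\times\Z/N$. Since $N$ is odd and prime to $|G|$, we have $K\in\cH_2$. Let $\zeta$ be a primitive $N$-th root of unity, and give $\mathcal O=\Z[\zeta]$ the involution of complex conjugation.

The field $\Q(\zeta)$ contains each $\Q(\sqrt{-q_i})$. The prime $q_3$ and the primes dividing $|G|$ split in $\Q(\sqrt{-q_1})$. Likewise $q_1$ splits in $\Q(\sqrt{-q_2})$, and $q_2$ splits in $\Q(\sqrt{-q_3})$. So conjugation fixes no prime ideal of $\mathcal O$ containing $|K|$. Hence $\mathcal O/|K|\mathcal O$ is a product of two rings which are interchanged by the involution, and its $L$-groups vanish.

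Consider the surjection $\Z K\to\mathcal O$ which sends $G$ to $1$ and a generator of $\Z/N$ to $\zeta$. Let $e\in\Q K$ be the central idempotent of the factor $\Q(\zeta)$. Then $J=|K|e\,\Z K$ is an invariant ideal of $\Z K$, and it maps isomorphically onto $|K|\mathcal O$. By (L4),
\[
L_0(\Z K)\cong L_0(\mathcal O)\oplus L_0(\Z K/J).
\]
This splitting is compatible with $\Q K=\Q(\zeta)\times(1-e)\Q K$.

The primitive $N$-th roots of unity have sum $-1$ and come in conjugate pairs. So there is $a\in\mathcal O$ with $a+\bar a=1$. The matrix $(a)$ is a non-singular quadratic form of rank one over $\mathcal O$. Let $y\in L_0(\Z K)$ correspond to $([a],0)$. Its image in $L_0(\Q K)$ is a form on the module $\Q(\zeta)$, whose character has the value $\tr_{\Q(\zeta)/\Q}(\zeta)=-1$ at $c$. By Lemma~\ref{lem:eps}, no odd multiple of $y$ lies in the image of the assembly map.
\end{proof}

\section{Infinite Groups That Cannot Be Omitted}\label{sec:infinite}

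In this section $k=\F_2$. Let $D_\infty=\langle s,t\mid s^2=t^2=1\rangle$ and $z=st$, and let $D_\infty$ act on $\R$ in the usual way. For $W\subseteq D_\infty$ put
\[
U_n(W)=H_n^W(\pt,\R;\bL_k).
\]
By (L5), these groups vanish if $W$ is infinite cyclic.

We need the $L$-groups of $k[x]$ with the trivial involution. They vanish in odd degrees, and in even degrees the Arf invariant identifies them with $k[x]/\{f^2+f\}$; see \cite[Section~4]{CD} and \cite{CR}. The next lemma is a form of the calculation of UNil in those papers. We give a proof in order to keep track of induction.

\begin{lemma}\label{lem:dihedral}
The group $U_0(D_\infty)$ is a non-zero $k$-vector space. If $W\subset D_\infty$ is infinite dihedral of index $2$, then $U_*(W)\to U_*(D_\infty)$ is bijective.
\end{lemma}

\begin{proof}
By (L3), the maps from $L_*(k)$ to $L_*(k\langle s\rangle)$ and $L_*(k\langle t\rangle)$ are bijective. So $H_*^{D_\infty}(\R;\bL_k)\cong L_*(k)$. This group splits off $L_*(kD_\infty)$ by the augmentation, and
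\[
U_n(D_\infty)=\coker\bigl(L_n(k)\to L_n(kD_\infty)\bigr).
\]

Define $\rho\colon kD_\infty\to M_2(k[x])$ by
\[
\rho(s)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho(t)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
Give $M_2(k[x])$ the involution adjoint to the form $\beta=\det$ on $k[x]^2$, which is symmetric in characteristic $2$. Then $\rho$ preserves involutions.

The alternating words in $s+1$ and $t+1$ form a basis of $kD_\infty$. They are mapped bijectively to the matrices $1$, $e_{12}$ and $x^ne_{ij}$ for $n\geq1$. So the square
\[
\begin{CD}
kD_\infty@>\rho>>M_2(k[x])\\
@V{t\mapsto1}VV@VV{x\mapsto0}V\\
k\langle s\rangle@>>>M_2(k)
\end{CD}
\]
is cartesian, and its vertical maps are split surjective. By (L4) and Morita invariance, $\rho$ induces an isomorphism from $U_n(D_\infty)$ to $\coker(L_n(k)\to L_n(k[x]))$. Hence $U_n(D_\infty)=0$ for odd $n$. In characteristic $2$ the $L$-groups are naturally $2$-periodic, so it remains to study
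\[
U_0(D_\infty)\cong k[x]/(k+\{f^2+f\}).
\]
The odd powers of $x$ form a basis of this vector space.

For involutions $g,h\in D_\infty$, the matrix $\left(\begin{smallmatrix}g&1\\0&h\end{smallmatrix}\right)$ is a non-singular quadratic form over $kD_\infty$. Identify $g$ and $h$ with their images under $\rho$. The corresponding form on $k[x]^2\oplus k[x]^2$ is
\[
(u,v)\mapsto\beta(u,gu)+\beta(u,v)+\beta(v,hv).
\]
The pairs $(e_1,0),(0,e_2)$ and $(e_2,0),(0,e_1)$ form a symplectic basis. So the Arf invariant is $g_{21}h_{12}+g_{12}h_{21}$. This equals $\tr(gh)$, since $g_{11}=g_{22}$ and $h_{11}=h_{22}$.

Let $\theta_n\in U_0(D_\infty)$ be the class obtained from $(g,h)=(s,sz^n)$. Its Arf invariant is $x_n=\tr\rho(z^n)$. We have $x_0=0$, $x_1=x$ and $x_{n+1}=xx_n+x_{n-1}$, so $x_n$ is monic of degree $n$ for $n\geq1$. Moreover $x_{2n}=x_n^2$. Thus the $\theta_n$ with $n$ odd form a basis of $U_0(D_\infty)$, and $\theta_{2n}=\theta_n$.

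By symmetry we may take $W=\langle s,z^2\rangle$. It is the image of the embedding $s\mapsto s$, $z\mapsto z^2$, which sends $\theta_n$ to $\theta_{2n}=\theta_n$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $Q=(\Z/2)^r$ with $r\geq2$, and let $w\colon Q\to\Z/2$ be non-zero. Let $\cS$ be the poset of proper subgroups of $Q$ which are not contained in $\ker w$, and put $Y=\hocolim_{H\in\cS}B(Q/H)$. Then $H_n(Y;k)\neq0$ for all large $n$.
\end{lemma}

\begin{proof}
Let $Y'\subseteq Y$ be the homotopy colimit over the $H\in\cS$ with $|H|\geq4$. It is empty if $r=2$. In general it is built in finitely many steps from classifying spaces of elementary abelian groups of rank at most $r-2$. So $\dim H_n(Y';k)=O(n^{r-3})$.

On the other hand,
\[
H_*(Y,Y';k)\cong\bigoplus_{H\in\cS,\ |H|=2}H_*(B(Q/H);k)\otimes H_*(\operatorname{cone}T_H,T_H;k),
\]
where $T_H$ is the realization of the poset of subgroups strictly between $H$ and $Q$. The sum is not empty. By the Solomon-Tits theorem the last factor is non-zero in degree $r-2$; for $r=2$ this holds because $T_H=\emptyset$. Hence $\dim H_n(Y,Y';k)\geq\binom n{r-2}$ for $n\geq r-2$. The long exact sequence of the pair proves the lemma.
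\end{proof}

Now let $P$ be a finite $2$-group. Put $V=D_\infty\times P$ and $Q=H_1(V;k)$. We regard $Q$-spaces as $V$-spaces.

\begin{proposition}\label{prop:infinite}
The map $H_*^V(E_\cP Q;\bL_k)\to L_*(kV)$ is not bijective.
\end{proposition}

\begin{proof}
Let $V$ act on $\R$ through the projection $\pi\colon V\to D_\infty$. Define a $Q$-homology theory by
\[
h_*(Z)=H_*^V(Z,Z\times\R;\bL_k).
\]
No finite subgroup of $V$ maps onto $Q$. So $E_\cP Q\times\R\to\R$ is a $V$-homotopy equivalence. By the Five Lemma it suffices to show that $h_*(E_\cP Q)\to h_*(\pt)$ is not bijective.

For every subgroup $W\subseteq V$, the surjection $kW\to k[\pi W]$ has nilpotent kernel, because $W\cap P$ is a finite normal $2$-subgroup. By (L3), induction along $\pi$ is an isomorphism on all orbits, and hence on all $W$-$CW$-complexes. If $W$ is the preimage of $H\subseteq Q$, we obtain $h_*(Q/H)\cong U_*(\pi W)$, compatibly with the maps to $h_*(\pt)\cong U_*(D_\infty)$.

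The group $\pi W$ contains $z^2$. Let $w\colon Q\to D_\infty/\langle z\rangle=\Z/2$ be the projection. If $H\subseteq\ker w$, then $\pi W$ is infinite cyclic, and $h_*(Q/H)=0$. Otherwise $\pi W$ is infinite dihedral of index at most $2$. Then $h_*(Q/H)\to h_*(\pt)$ is bijective by Lemma~\ref{lem:dihedral}.

A model for $E_\cP Q$ is $X=\hocolim_{H\in\cP}E(Q/H)$. Its points whose isotropy group is not in $\ker w$ form the subcomplex $X'=\hocolim_{H\in\cS}E(Q/H)$. The quotient $X'/Q$ is the space $Y$ of Lemma~\ref{lem:growth}, which we give the trivial action. Induction over cells shows that
\[
h_*(X)\xleftarrow{\ \cong\ }h_*(X')\xrightarrow{\ \cong\ }h_*(Y).
\]

On spaces with trivial action, $h_*$ is represented by the cofibre of the split injection $\bL(k)\to\bL(kD_\infty)$. The spectrum $\bL(kD_\infty)$ is $2$-local, so it is a generalized Eilenberg-MacLane spectrum \cite{TW}. The Atiyah-Hirzebruch spectral sequence for $h_*(Y)$ therefore collapses. By Lemmas~\ref{lem:dihedral} and~\ref{lem:growth}, $H_n(Y;U_0(D_\infty))\neq0$ for some $n>0$. So $h_*(Y)\to h_*(\pt)$ is not injective.
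\end{proof}

\begin{lemma}\label{lem:contains}
Every subgroup of $V$ or of $V\times\Z/2$ which maps onto $Q$ contains a subgroup isomorphic to $V$.
\end{lemma}

\begin{proof}
Let $W\subseteq V$ map onto $Q$. Then $\pi W$ is infinite dihedral, so $W$ has finite index. Choose $a\geq1$ such that $W\cap C$ has odd index in $C=\langle z^{2^a}\rangle\times1$. The finite $2$-group $V/C$ has Frattini quotient $Q$, so $WC=V$. Hence $[V:W]$ is odd. The index $[WP:W]$ divides it and is a power of $2$, so $P\subseteq W$. Thus $W=\pi W\times P\cong V$.

A subgroup of $V\times\Z/2$ with image $W$ in $V$ is either $W\times\Z/2$ or isomorphic to $W$.
\end{proof}

\section{Proof of the Optimality Theorem}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Assume (c), and let $\cF_0\subseteq\cF$ be $\Hb_2$ or $\FCY$ accordingly. By Theorem~\ref{thm:main}, every virtually cyclic group satisfies the conjecture for $\cF_0$ after tensoring with $\Lambda$. By Theorem~\ref{thm:trans}, the relative assembly maps from $\cF_0$ to $\cF$ and from $\cF_0$ to $\VCY$ are then bijective. This gives (a). Clearly (a) implies (b).

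Assume (b). Theorem~\ref{thm:trans} yields the following.
\begin{itemize}
\item[$(*)$] After tensoring with $\Lambda$, every virtually cyclic group $V$ satisfies the Isomorphism Conjecture with coefficients in $\Z$ for every family that contains $\cF(V)$.
\end{itemize}
In particular, a finite group which is not in $\cF$ satisfies it for $\cP$.

\smallskip\noindent
\emph{Finite cyclic groups.}
Let $C$ be finite cyclic. Rationally, the image of the assembly map for $\cP$ is spanned by the elements induced from proper subgroups \cite{Chern}. The multisignature identifies $\Q\otimes L_0(\Z C)$ with the rationalized real representation ring, compatibly with induction \cite[Chapter~13A]{Wall}. Induced characters vanish at a generator of $C$, and the trivial character does not. So the assembly map is not rationally surjective, and $C\in\cF$.

This finishes the proof if $1/2\in\Lambda$. From now on let $1/2\notin\Lambda$, so that $\Lambda\subseteq\Z_{(2)}$.

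\smallskip\noindent
\emph{Finite $2$-hyperelementary groups.}
Let $G\in\cH_2$. The group $K$ of Proposition~\ref{prop:finite} lies in $\cF$ by $(*)$. Hence so does its subgroup $G$.

\smallskip\noindent
\emph{Infinite $2$-hyperelementary groups.}
Let $G$ have an infinite cyclic normal subgroup $C$ such that $P=G/C$ is a finite $2$-group. Like every infinite virtually cyclic group, $G$ has a homomorphism to $D_\infty$ with finite kernel. It is injective on $C$, so $G$ embeds in $V=D_\infty\times P$. It suffices to show that $V\in\cF$.

Suppose not. By Lemma~\ref{lem:contains}, no member of $\cF(V)$ or of $\cF(V\times\Z/2)$ maps onto $Q=H_1(V;\F_2)$. The subgroups that do not map onto $Q$ form a family with classifying space $E_\cP Q$. Applying $(*)$ to $V$ and to $V\times\Z/2$ gives
\[
\Lambda\otimes H_*^V(\pt,E_\cP Q;\bL_R)=0\qquad\text{for }R=\Z\text{ and for }R=\Z[\Z/2].
\]
The ring $\Z[\Z/2]$ is the pullback of $\Z\to\F_2\leftarrow\Z$, and the square remains cartesian on passing to group rings. By (L4) there is a Mayer-Vietoris sequence for the four homology theories. So the same vanishing holds for $R=\F_2$.

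For $R=\F_2$ the groups $H_*^V(\pt,E_\cP Q;\bL_R)$ are $2$-primary torsion. They therefore vanish before tensoring with $\Lambda$. This contradicts Proposition~\ref{prop:infinite}.
\end{proof}

Over $\Z$ we have used that classes are closed under subgroups, since Proposition~\ref{prop:finite} passes from $G$ to a larger group. Over $\Q$ this is unnecessary, as Lemma~\ref{lem:eps} applies to a rank one form on the trivial module. We have not settled the following finer question, whose answer does not affect the optimal class.

\begin{question}
Is $H_*^G(\pt,E_\cP G;\bL_\Z)$ non-zero for every finite $2$-hyperelementary group $G$?
\end{question}

\end{document}
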